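\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathcal{C}^\beta(R)}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Minimum variance estimation in the Poisson boundary model: a proof by colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rei\ss\ and Selk showed that linear functionals of the H\"older support boundary of a Poisson point process have unbiased estimators of uniformly minimal variance (UMVU), and they determined that variance. We give an elementary proof. Mean and variance come from two Taylor coefficients of one identity, obtained by adding independent red points to the data and computing the probability of a single event in two ways. Optimality follows by conditioning on an empty region.

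The proof needs no martingales, stopping sets, Mecke formula or dominating measure. It also covers monotone boundaries and lowers the asymptotic constants. One finite-sample constant in the original statement is too small for H\"older exponents below one, and we prove that bound with the best possible constant.
\end{abstract}

{\small\noindent{\it Key words and Phrases:} support boundary, Poisson point process, colouring theorem, UMVU, nonparametric MLE, monotone boundary.}

\section{Introduction}

In the location model
\[ Y_i=\theta+\eps_i,\quad i=1,\ldots,n,\]
with independent standard exponential errors, the smallest observation exceeds $\theta$ by $1/n$ on average. The corrected minimum $\min_iY_i-1/n$ is UMVU: it is unbiased, and no unbiased estimator has smaller variance at any parameter value.

In a nonparametric version of this problem one observes a Poisson point process (PPP) $(X_j,Y_j)_{j\ge1}$ on $[0,1]\times\R$ with intensity
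\begin{equation}\label{EqModel}
\lambda_g(x,y)=n\one(y\ge g(x)).
\end{equation}
The boundary $g$ is an unknown member of the class
\[ \cc=\big\{f:[0,1]\to\R\;:\;|f(x)-f(t)|\le R|x-t|^\beta\text{ for all }x,t\big\},\]
where $\beta\in(0,1]$ and $R>0$ are given. The target is $\theta=\int_0^1gw$ for a weight $w\in L^2([0,1])$. The role of the minimum is taken by the maximum-likelihood estimator (MLE)
\[ \hat g(x)=\min_{j\ge1}\big(Y_j+R|x-X_j|^\beta\big),\]
and a correction is made for every observation on its graph:
\begin{equation}\label{EqEst}
\hat\theta=\int_0^1\hat g(x)w(x)\,dx-\frac1n\sum_{j\ge1}\one\big(Y_j=\hat g(X_j)\big)w(X_j).
\end{equation}
The main theorem of \citet[Theorem 3.2]{RS} says that $\hat\theta$ is UMVU for every $n$. It also gives an exact formula for the variance and bounds of order $n^{-(2\beta+1)/(\beta+1)}$, which is the minimax order.

Our purpose is to derive this theorem from the first properties of a PPP. We add independent red points to the data and ask whether all of them lie above $\hat g$. Given the data, this is a void probability. Given the merged sample without its colours, it is the probability of an outcome of finitely many coin tosses. Comparing the two answers yields both the mean and the variance of $\hat\theta$. For optimality we use that conditioning on $\hat g\ge f$ just replaces the boundary $g$ by a higher boundary $f$.

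Several proofs of the theorem, or of parts of it, are available. \citet{RS} compute the moments by compensating a counting process and applying martingale theory. For optimality they construct a dominating measure, show that $\hat g$ is sufficient and complete, and apply the Lehmann--Scheff\'e theorem. \citet{BR} treat the volume of a convex body with set-indexed martingales. \citet{RW} obtain unbiasedness from the Mecke formula, while keeping the original arguments for variance and optimality. \citet{LM25} prove the moment formulae for general Poisson hulls, using a spatial Markov property and the Kabanov--Skorohod integral. \citet{LM26} derive that Markov property concisely from the multivariate Mecke formula, and they recover the variance from second moment identities.

The ideas below have the following sources. The colouring is due to \citet[Section 4]{BeRe}, who use it with a constant colouring probability to extend the identity of \citet{Efron} for convex hulls; \citet{LM26} apply thinning to general stopping sets. The Beermann--Reitzner identity compares processes of two different intensities, and those authors turn to the Mecke formula for moments. We let the probability depend on the location and insert a weight which makes one side of the identity equal to one. Exponential identities of the resulting type are known from changes of measure on stopping sets, see \citet{Zuyev} and \citet{Privault}, and a martingale version for block estimators occurs in the appendix of \citet{RS}. We also keep from \citet{RS} the intersection-stable family of events $\{\hat g\ge f\}$ and the tail estimate for $\hat g(x)$. Our contribution is the short route through these ideas to the whole theorem.

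Section 2 contains the colouring identity and the moment formulae. Section 3 proves the theorem and then its counterpart for monotone boundaries. Section 4 compares the proofs, and the Appendix settles a point of measurability. We write $P_g$ and $\E_g$ for law and expectation under \eqref{EqModel}, omitting the index when $g$ is fixed. Integrals without limits are over $[0,1]$, $\norm{\cdot}_p$ is the $L^p$-norm, and weights are finite-valued Borel functions.

\section{Moments by colouring}

\subsection{The envelope in the PPP model}

A PPP has independent restrictions to disjoint sets, and a set of intensity mass $s$ is empty with probability $e^{-s}$. Beyond this we use two textbook facts, see \citet[Chapters 2, 4 and 5]{Kingman}. The first is the colouring theorem: if a blue and a red PPP are independent with intensities $\lambda$ and $\lambda'$, then, given their union, its points $z$ are blue independently with probabilities $\lambda(z)/(\lambda(z)+\lambda'(z))$. The second is that the observations can be represented as
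\begin{equation}\label{EqRep}
Y_j=g(X_j)+\eps_j,\quad j\ge1,
\end{equation}
where $\eps_1<\eps_2<\cdots$ is a Poisson process of rate $n$ on $[0,\infty)$ and, independently of it, the $X_j$ are i.i.d.\ uniform on $[0,1]$.

Let $\xi\subset[0,1]\times\R$ be non-empty with finitely many points below each horizontal line. Define its envelope and its set of contact points by
\[ \hat g_\xi(t)=\min_{(x,y)\in\xi}\big(y+R|t-x|^\beta\big),\qquad K_\xi=\{(x,y)\in\xi:y=\hat g_\xi(x)\}.\]
Only points at most $R$ above the lowest one can attain the minimum. So $K_\xi$ is finite, and $\hat g_\xi$ is a minimum of finitely many ``cones'' $y+R|\cdot-x|^\beta$. We need two properties.
\begin{itemize}
\item[(E1)] $\hat g_\xi$ is the largest function $f$ in the class with $f(x)\le y$ for all $(x,y)\in\xi$.
\item[(E2)] The minimum defining $\hat g_\xi(t)$ is attained only at contact points.
\end{itemize}
For (E1), note that $\cc$ contains the cones and is closed under finite minima, and that any such $f$ lies below every cone. For (E2), a point $(x,y)$ attaining the minimum at $t$ satisfies $y\ge\hat g_\xi(x)\ge\hat g_\xi(t)-R|t-x|^\beta=y$.

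For the set $\eta$ of observations we have $\hat g=\hat g_\eta$, and we put $K=K_\eta$. By (E1), $\hat g\ge g$.

\subsection{The colouring identity}

\begin{proposition}\label{PropCol}
For every integrable $u:[0,1]\to[0,\infty)$,
\[ \E\Big[\exp\Big(-n\int(\hat g-g)u\Big)\prod_{(x,y)\in K}(1+u(x))\Big]=1.\]
\end{proposition}

\begin{proof}
Colour $\eta$ blue, add an independent red PPP of intensity $u(x)\lambda_g(x,y)$, and call the union $\xi$. Then
\[ B:=\{\text{all red points lie strictly above }\hat g_\eta\}=\{\text{all points of }K_\xi\text{ are blue}\}.\]
Indeed, $\hat g_\xi=\hat g_\eta$ holds on the first event by (E1) and on the second by (E2). When the envelopes agree, both events say that no red point is on their common graph. In particular, $K_\xi=K_\eta$ on $B$.

Put $F(\xi)=\prod_{(x,y)\in K_\xi}(1+u(x))$. The first description of $B$ gives $P(B\,|\,\eta)=\exp(-n\int(\hat g-g)u)$. The second gives $P(B\,|\,\xi)=1/F(\xi)$ by the colouring theorem. Hence
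\[ \E[F(\eta)P(B\,|\,\eta)]=\E[F(\eta)\one_B]=\E[F(\xi)\one_B]=\E[F(\xi)P(B\,|\,\xi)]=1.\qedhere\]
\end{proof}

The estimation error appears when this identity is expanded around $u=0$. Set
\[ N(w)=\sum_{(x,y)\in K}w(x),\qquad D(w)=N(w)-n\int(\hat g-g)w,\]
so that $\hat\theta-\theta=-D(w)/n$.

\begin{corollary}\label{CorMom}
For $w\in L^2([0,1])$ we have
\[ \E[\hat\theta]=\theta,\qquad \Var(\hat\theta)=\frac1n\int\E[\hat g-g]\,w^2<\infty.\]
\end{corollary}

\begin{proof}
First let $w\ge0$ be merely integrable and take $u=tw$, $t\ge0$. The random variable in Proposition \ref{PropCol} is then a power series
\[ \sum_{k\ge0}c_kt^k=1+D(w)t+\tfrac12Q(w)t^2+\cdots,\qquad Q(w):=D(w)^2-N(w^2).\]
We check that it can be integrated term by term. The cone of $(X_1,Y_1)$ shows $\hat g-g\le H:=\eps_1+2R$. Thus contact points have $\eps_j\le H$, and
\begin{equation}\label{EqMaj}
\sum_{k\ge0}|c_k|t^k\le e^{tnH\norm{w}_1}\prod_{j:\,\eps_j\le H}(1+tw(X_j)).
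\end{equation}
The number $M$ of factors is independent of $\eps_1$, and $M-1$ is Poisson with mean $2Rn$. So the right-hand side has mean $\E[e^{tnH\norm{w}_1}]\,\E[(1+t\norm{w}_1)^M]$, which is finite for $t\norm{w}_1<1$. Consequently $\sum_k\E[c_k]t^k=1$ for all small $t\ge0$, and comparing coefficients gives
\begin{equation}\label{EqCoeff}
\E[D(w)]=0,\qquad \E[Q(w)]=0.
\end{equation}
This extends to signed $w\in L^1$, because $D$ is linear and the quadratic form $Q$ satisfies $Q(w)=2Q(w^+)+2Q(w^-)-Q(|w|)$. For $w\in L^2$, apply \eqref{EqCoeff} to $w$ and its first part to $w^2$. This shows unbiasedness and
\[ \E[D(w)^2]=\E[N(w^2)]=n\int\E[\hat g-g]\,w^2\le n\E[H]\norm{w}_2^2<\infty.\qedhere\]
\end{proof}

\section{Efficiency of the corrected MLE}

\subsection{H\"older boundaries}

We abbreviate $a=\beta/(\beta+1)$, so that $1-a=1/(\beta+1)$ and $1+a=(2\beta+1)/(\beta+1)$.

\begin{theorem}\label{ThmMain}
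Let $\beta\in(0,1]$, $R>0$ and $w\in L^2([0,1])$. For every $n$ the estimator $\hat\theta$ is UMVU over $\cc$, and
\begin{align}
\Var_g(\hat\theta)&=\frac1n\int_0^1\E_g[\hat g(x)-g(x)]\,w(x)^2\,dx\label{EqVar}\\
&\le\Big(\Gamma(a)(2aR)^{1-a}n^{-1-a}+n^{-2}e^{-2aRn}\Big)\norm{w}_2^2.\label{EqFinite}
\end{align}
As $n\to\infty$, uniformly in $g\in\cc$,
\begin{equation}\label{EqAsymp}
\Var_g(\hat\theta)\le\big(a^{-a}+o(1)\big)R^{1-a}n^{-1-a}\norm{w}_2^2,\qquad\text{where } a^{-a}\le e^{1/e}<2.
\end{equation}
\end{theorem}

\begin{proof}
Unbiasedness and \eqref{EqVar} are Corollary \ref{CorMom}.

\smallskip
\emph{Optimality.} Fix $g$. For $f\in\cc$ with $f\ge g$ let $B_f=\{\hat g\ge f\}$. By (E1) this is the event that the region $\{g(x)\le y<f(x)\}$ is empty. The observations in $\{y\ge f(x)\}$ are independent of it and have law $P_f$. Hence, for $P_f$-integrable statistics $U$,
\begin{equation}\label{EqCond}
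\E_g[U\one_{B_f}]=e^{-n\int(f-g)}\,\E_f[U].
\end{equation}
Let $T$ be any unbiased estimator of $\theta$. For $U=T-\hat\theta$ the right-hand side vanishes. Since $B_f\cap B_{f'}=B_{f\vee f'}$ with $f\vee f'\in\cc$, and $B_g$ is the sure event, Dynkin's lemma gives $\E_g[U\,|\,\mathcal G]=0$ for the $\sigma$-algebra $\mathcal G$ generated by the $B_f$. Each $\hat g(x)$ is $\mathcal G$-measurable, because $\hat g\in\cc$ and $\hat g\ge g$ imply
\begin{equation}\label{EqCone}
\{\hat g(x)\ge y\}=B_f\quad\text{for } f=g\vee\big(y-R|\cdot-x|^\beta\big).
\end{equation}
Moreover, $\hat\theta$ is a.s.\ a measurable function of $\hat g$, since the contact points are the local minima of $\hat g$ (Lemma \ref{LemMeas}). Therefore $\E_g[T\,|\,\mathcal G]=\hat\theta$, and $\Var_g(\hat\theta)\le\Var_g(T)$.

\smallskip
\emph{Finite-sample bound.} Put $m(x)=\E[\hat g(x)-g(x)]$. By \eqref{EqCone}, \eqref{EqCond} with $U=1$, and the H\"older condition, we have for $s\ge0$
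\begin{align}
P(\hat g(x)-g(x)\ge s)&=\exp\Big(-n\int\big(s+g(x)-g(t)-R|t-x|^\beta\big)_+dt\Big)\nonumber\\
&\le\exp\Big(-n\int(s-2Rt^\beta)_+\,dt\Big).\label{EqTail}
\end{align}
Here we used $\int\varphi(|t-x|)\,dt\ge\int\varphi$ for decreasing $\varphi$. The last integral in \eqref{EqTail} equals $2aR(s/2R)^{1/a}$ for $s\le2R$ and $s-2R+2aR$ for $s>2R$. Integration over $s$ yields
\begin{equation}\label{EqPoint}
m(x)\le\Gamma(a)(2aR)^{1-a}n^{-a}+n^{-1}e^{-2aRn},
\end{equation}
and \eqref{EqFinite} follows.

\smallskip
\emph{Asymptotic bound.} Divide $[0,1]$ into intervals $I$ of length $h=1/\lceil(aRn)^{1-a}\rceil$. In \eqref{EqRep}, let $J$ be the first index with $X_J\in I$. Then $X_J$ is uniform on $I$ and $\E[\eps_J]=(nh)^{-1}$. Bounding $\hat g$ by the cone of this point gives
\[ m(x)\le\frac1{nh}+\frac{Rh^\beta}{\beta+1}+\Big(\frac1h\int_Ig-g(x)\Big),\quad x\in I.\]
The bracket has integral zero over $I$. If $v_h$ is the step function formed by the averages of $w^2$ over the intervals, we obtain
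\[ \int mw^2\le\Big(\frac1{nh}+\frac{Rh^\beta}{\beta+1}\Big)\norm{w}_2^2+\norm{m}_\infty\norm{w^2-v_h}_1.\]
The factor in front of $\norm{w}_2^2$ is $(a^{-a}+o(1))R^{1-a}n^{-a}$. The last term is $o(n^{-a})$ uniformly in $g$, by \eqref{EqPoint} and since $v_h\to w^2$ in $L^1$. This proves \eqref{EqAsymp}.
\end{proof}

\begin{remark}\label{RemConst}
The statement in \citet{RS} differs in two constants. It has $2$ in place of $a^{-a}$ in \eqref{EqAsymp}, which is weaker. It also has an extra factor $\beta^a$ in the first term of \eqref{EqFinite}. This changes nothing for $\beta=1$, but for $\beta<1$ it makes the inequality false.

To see this, take $g(x)=Rx^\beta$. Then \eqref{EqTail} is an equality at $x=0$, so $n^am(0)\to\Gamma(a)(2aR)^{1-a}$. As $|m(x)-m(0)|\le2Rx^\beta$, the ratio of \eqref{EqVar} to \eqref{EqFinite} tends to one for the weights $w=\one_{[0,1/n]}$. The leading constant in \eqref{EqFinite} is therefore the best possible. The discrepancy comes from a factor $\beta$ lost in evaluating the integral in \eqref{EqTail}; the correct value appears in \citet[Section 2.3]{RW}.

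For each fixed $w$ the original inequality does hold for all large $n$. This follows from \eqref{EqAsymp}, because $\Gamma\ge0.88$ on $(0,\infty)$ and $a\log(2-2a)\le a(1-2a)\le1/8$ give
\[ \beta^a\Gamma(a)(2a)^{1-a}=2\Gamma(1+a)(2-2a)^{-a}\ge1.76\,e^{-1/8}>e^{1/e}.\]
\end{remark}

\subsection{Monotone boundaries}

Now let $g$ belong to the class $\mathcal M$ of non-decreasing, left-continuous real functions on $[0,1)$. The envelope becomes $\hat g(x)=\min_{j:X_j\ge x}Y_j$, and $\hat\theta$ is again given by \eqref{EqEst}. The next result is the theorem in \citet[Section 3.2]{RS}, with $2$ in place of their constant $3\pi/2$.

\begin{theorem}\label{ThmMon}
Let $w\in L^2([0,1])$ vanish on $(b,1]$ for some $b\in(0,1)$. For every $n$ the estimator $\hat\theta$ is UMVU over $\mathcal M$, with variance \eqref{EqVar}. If $w$ is bounded and $V=g(1-)-g(0)$ is finite, then
\[ \Var_g(\hat\theta)\le\Big((2V)^{1/2}n^{-3/2}+(1-b)^{-1}n^{-2}\Big)\norm{w}_\infty^2.\]
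\end{theorem}

\begin{proof}
Properties (E1) and (E2) follow from monotonicity, and only finitely many contact points lie over $[0,b]$. Hence the proof of Proposition \ref{PropCol} applies to all $u$ vanishing on $(b,1]$.

In the proof of Corollary \ref{CorMom} take $H=\min_{j:X_j>b}Y_j-g(0)$. This variable bounds $\hat g-g$ on $[0,b]$ and is independent of the observations over $[0,b]$. So the right-hand side of \eqref{EqMaj} has mean $\E[e^{2tnH\norm{w}_1}]$. This is finite for small $t$: for $b<b'<1$, $H$ is at most $g(b')-g(0)$ plus an exponential variable of rate $n(b'-b)$. Unbiasedness and \eqref{EqVar} follow.

For optimality, replace \eqref{EqCone} by $\{\hat g(x+)\ge y\}=B_f$, where $f=g$ on $[0,x]$ and $f=g\vee y$ on $(x,1)$. The right-continuous step function $\hat g(\cdot+)$ is thus $\mathcal G$-measurable, and so are its successive jump locations. Since the $Y_j$ are a.s.\ distinct, these are the abscissae of the contact points. Again $\E_g[T\,|\,\mathcal G]=\hat\theta$ for every unbiased $T$.

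Finally, let $x\le b$ and $0<h\le1-b$. The first point in \eqref{EqRep} with $X_j\in[x,x+h)$ gives
\[ \E[\hat g(x)-g(x)]\le\frac1{nh}+\frac1h\int_0^h\big(g(x+t)-g(x)\big)\,dt.\]
As $\int_0^b(g(x+t)-g(x))\,dx=\int_b^{b+t}g-\int_0^tg\le tV$, we get $\int_0^b\E[\hat g-g]\le(nh)^{-1}+Vh/2$. Choose $h=\min\{1-b,(2/(nV))^{1/2}\}$ and insert this into \eqref{EqVar}.
\end{proof}

\section{Discussion}

The shortest proof of Theorem \ref{ThmMain} that we can assemble from earlier work takes the moments from \citet{LM25,LM26} and optimality from \citet{RS}. Its first part needs the multivariate Mecke formula, either directly or through the spatial Markov property. Proposition \ref{PropCol} replaces this by two conditional probabilities of one event, and pairs of contact points never have to be examined. Its second part needs a dominating PPP, the likelihood formula, the factorisation criterion and the Lehmann--Scheff\'e theorem. These are replaced by \eqref{EqCond}. Two variances are compared at one $g$ at a time, so sufficiency is not required, and only the application of Dynkin's lemma remains from the completeness proof. In the monotone case, the bound from a single observation also removes the maximal inequality and the transfinite covering argument of the original proof.

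The colouring explains the form of the estimator as well. Inserting a further function of the contact set in the proof of Proposition \ref{PropCol} shows that the random variable there is the likelihood ratio of $K$ under the intensities $(1+u)\lambda_g$ and $\lambda_g$. Thus $n(\theta-\hat\theta)$ is the score of $K$ for a change of intensity in the direction $w$. The equations \eqref{EqCoeff} are the classical identities for the mean and the variance of a score.

We have not revisited the other results of \citet{RS}, which concern block estimators, the regression model, adaptation, the minimax lower bound and asymptotic normality. None of them is used above.

\section{Appendix}

We verify that the H\"older envelope determines the estimator. A proof through the Lehmann--Scheff\'e theorem needs the same fact.

\begin{lemma}\label{LemMeas}
In the setting of Theorem \ref{ThmMain}, $\hat\theta$ agrees a.s.\ with a random variable that is measurable with respect to $\sigma(\hat g(x):x\in[0,1])$.
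\end{lemma}

\begin{proof}
For $\int\hat gw$ this follows from the continuity of $\hat g$, so consider $N(w)$. By \eqref{EqRep}, almost surely all $X_j$ lie in $(0,1)$ and no observation lies on the cone of another. Near a contact point $\hat g$ therefore equals the cone of that point and has a strict local minimum. Conversely, if $\hat g$ has a local minimum at $x$, then so does any cone attaining $\hat g(x)$. Hence $(x,\hat g(x))$ is the tip of that cone, and it is a contact point.

For rationals $0\le p<q\le1$ let $Z_{pq}$ be the leftmost minimiser of $\hat g$ on $[p,q]$. It is measurable, since for $t\in[p,q]$ the event $Z_{pq}\le t$ means $\min_{[p,t]}\hat g=\min_{[p,q]}\hat g$. By the first paragraph, $N(w)$ is the sum of $w$ over the distinct values among those countably many $Z_{pq}$ that lie in $(p,q)$.
\end{proof}

\end{document}
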